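\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A sharp Imry--Ma criterion for the random field Ising model\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Ising model on $\Z^d$, $d\geq3$, in an i.i.d.\ Gaussian field, at any temperature and disorder strength where the spontaneous magnetization is positive. We prove that the free energy needed to demagnetize boxes of side $L$ is either $O(L^{d/2})$ or $L^{d-1+o(1)}$ per box, and that in the second case the magnetization is continuous in temperature and disorder. Consequently, the magnetization can jump only if a third phase is present, or if the susceptibility at wavelength $L$ reaches $L^{d/2-o(1)}$ along a sequence of scales.
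\end{abstract}

\section{Introduction}

Let $d\geq3$, let $\{h_y\}$ be independent standard Gaussian variables, and let $T,\epsilon\geq0$. On a finite graph, the random field Ising model (RFIM) has Hamiltonian and free energy
$$H(\sigma)=-\sum_{y\sim z}\sigma_y\sigma_z-\epsilon\sum_y h_y\sigma_y\,,\qquad F=-T\log\sum_\sigma e^{-H(\sigma)/T}\,,$$
where $\sigma_y\in\{-1,1\}$. For $T=0$ we set $F=\min H$, and the Gibbs measure is uniform on the minimizers. With $\Lambda_N=[-N,N]^d\cap\Z^d$ and $o$ the origin, the spontaneous magnetization is
$$m=m(T,\epsilon)=\lim_{N\to\infty}\E\langle\sigma_o\rangle^+_{\Lambda_N}\,,$$
where $\langle\cdot\rangle^+_{\Lambda_N}$ is the Gibbs average with plus boundary condition. This is a decreasing limit of continuous functions, so $m$ is upper semicontinuous on $[0,\infty)^2$.

We measure the stiffness of the ordered phase on the torus $\T_n=(\Z/n\Z)^d$. The lengths $n,r,\ell,L,R$ will always be powers of $2$. A \emph{state} is a random configuration $\sigma$ on $\T_n$, specified by its joint law with $h$. Its \emph{cost} is its excess free energy per vertex,
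$$e(\sigma)=n^{-d}\big(\E[H(\sigma)-F]-T\Ent(\sigma\mid h)\big)\,,$$
where $\Ent$ is the Shannon entropy. By the variational principle $e\geq0$, with equality for the Gibbs measure. The \emph{$r$-blocks} are the translates of $[0,r)^d$ by $r\Z^d$, and $a_r(y)=a_r^\sigma(y)$ is the average spin in the $r$-block containing $y$. Throughout, $x$ is a uniform vertex of $\T_n$, independent of everything else. For $0<\delta<m$ and $L\geq2$ define the \emph{barrier}
$$W_\delta(L)=L^d\liminf_{n\to\infty}\,\inf\big\{e(\sigma):\E|a^\sigma_L(x)|\leq m-\delta\big\}\,.$$
This is the least free energy, per $L$-block, that lowers the absolute magnetization of the $L$-blocks by $\delta$. We prove the following dichotomy.

\begin{theorem}\label{thm-main}
Let $d\geq3$, and let $T,\epsilon\geq0$ be such that $m(T,\epsilon)>0$. Then exactly one of the following holds.

(a) $W_\delta(L)=L^{d-1+o(1)}$ for every $\delta\in(0,m)$, and $m$ is continuous at $(T,\epsilon)$. In particular, long range order persists in a neighborhood of $(T,\epsilon)$.

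(b) There are $\delta\in(0,m)$ and $C<\infty$ such that $W_\delta(L)\leq CL^{d/2}$ for all $L$.
\end{theorem}

The theorem restricts the ways in which the magnetization can jump. To state this, we need three more notions. We say that there is a \emph{third phase} if $W_\delta(L)=0$ for some $\delta$ and $L$, so that the absolute magnetization can be lowered at no cost. Next, let $F^{s,s'}$ be the free energy of $\Lambda_{2L}\setminus\Lambda_L$ with boundary spins $s$ outside and $s'$ inside. Following \cite{AP19}, the \emph{droplet energy} is
$$\Sigma(L)=\E\big[F^{+,-}+F^{-,+}-F^{+,+}-F^{-,-}\big]\,.$$
Finally, let $F_g$ be the free energy on $\T_n$ with an additional deterministic field $g$. The (nonlinear) \emph{susceptibility at wavelength $L$} is the least number $\chi(L)$ such that $\E[F-F_g]\leq\chi(L)\sum_yg_y^2$ for all $n\geq2L$ and all $g$ which are constant on $L$-blocks and sum to zero on $2L$-blocks.

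\begin{cor}\label{cor-jump}
Let $d\geq3$, and suppose that $m$ is discontinuous at $(T,\epsilon)$. Then both of the following hold.

(i) Either there is a third phase, or $\limsup_{L\to\infty}\frac{\log\chi(L)}{\log L}\geq\frac d2$.

(ii) If $\epsilon>0$, then $W_\delta(L)/\Sigma(L)\to0$ for some $\delta\in(0,m)$.
\end{cor}

Imry and Ma \cite{IM75} proposed to decide the stability of an ordered phase by comparing the cost of a domain of size $L$ with the field fluctuation $L^{d/2}$. In two dimensions the field always wins \cite{AW90}. The resulting decay of correlations is exponential, as Ding and Xia showed at zero temperature \cite{DX19}, and as was then shown at all temperatures in \cite{DX21,AHP20}. For $d\geq3$, order at weak disorder was established for ground states in \cite{Imbrie85} and at low temperature in \cite{BK88}. A Peierls argument for this fact was found in \cite{DZ24}, extended to all subcritical temperatures in \cite{DLX24}, and generalized to other models in \cite{CZLZ25}. These proofs of order all perturb a system without disorder. In Theorem~\ref{thm-main} the system being perturbed has arbitrary disorder, and the only input is that its barrier is not $O(L^{d/2})$. At $(T,\epsilon)=(0,0)$ the Poincar\'e inequality in a block gives $W_\delta(L)\geq c\delta L^{d-1}$, so the long range order of \cite{Imbrie85,BK88} is a special case.

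Whether the magnetization vanishes continuously at the transition of the three-dimensional model has long been disputed. Some simulations indicated a jump without latent heat \cite{RY93,AS97}, while later ones favor a continuous transition with a very small exponent \cite{MF02,FM13}. In the scaling theory of \cite{Fisher86}, barriers and droplets at criticality share one energy scale (see \cite{VFB10} for simulations of barriers). Corollary~\ref{cor-jump}(ii) shows that a jump is incompatible with $W_\delta\geq c_\delta\Sigma$ for all $\delta$, without assuming that any exponent exists. In the notation $\chi(L)\approx L^{2-\eta}$, part (i) says that a jump without a third phase saturates the Schwartz--Soffer bound $\eta\geq2-d/2$ \cite{SS85}. The numerical value for $d=3$ is $\eta\approx0.515$ \cite{FM13}. We do not exclude the behavior described in Corollary~\ref{cor-jump}, so continuity of the transition itself is not proved here.

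Our argument uses no contours. It rests on two known principles. One is the submodularity of ferromagnetic free energies, in the entropic form that underlies the proof in \cite{GRST19} of the four functions theorem \cite{AD78}. The other is that concentration controls the gain from optimizing over coarse-grained shapes, as in \cite{FFS84,DZ24} and, for first passage percolation, in \cite{Alexander97}. We combine them to turn a cheap state with sparse domain walls into a cheap state with dense ones.

\section{Outline of the proof}

We will compare different values of $(T,\epsilon)$. For this reason, in the two propositions below $m$ is any fixed number in $(0,1]$, not necessarily the spontaneous magnetization. In their statements and proofs, $C$ denotes a constant that depends only on $d$ and $m$ and may change from line to line.

For $2r\leq L\leq n$, we say that $\mathcal S(r,L,\kappa,\theta)$ holds on $\T_n$ if every state with cost at most $\kappa$ satisfies
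$$\E(|a_r(x)|-m)_+\leq\theta\quad\mbox{and}\quad\E|a_L(x)|\geq m-\theta\,.$$
Let $s(x)=\sgn a_L(x)$, with $\sgn0=1$. Since $|a_r-ms|=(m-sa_r)+2(sa_r-m)_+$, such a state also satisfies
\begin{equation}\label{eq-pure}
\E|a_r(x)-ms(x)|\leq3\theta\,.
\end{equation}
Thus most of its $r$-blocks have magnetization near $\pm m$, with the sign of the surrounding $L$-block.

The key step converts this fixed error into an error that is linear in the cost. For a state $\sigma$ and $w\in\Z^d$ let
$$\psi_r(w)=\P\big(|a_r(x)-a_r(x+w)|\geq m/20\big)\,,\qquad\pi_r(w)=\P\big(|a_r(x)-a_r(x+w)|\geq m/2\big)\,.$$
Put $\Delta_r=C_0(1+T+\epsilon)r^{-d/2}$, where $C_0=C_0(m)$ is fixed in Section~\ref{sec-walls}.

\begin{prop}\label{prop-walls}
There is $\theta_0=\theta_0(d,m)>0$ with the following property. Suppose that $\mathcal S(r,L,\kappa,\theta)$ holds on $\T_n$, with $\kappa>0$ and $\theta\leq\theta_0$. Then for every state $\sigma$, writing $u=u(\sigma)=(e(\sigma)+\Delta_r)/\kappa$, we have
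\begin{align}
\psi_r(w)&\leq Cu&&\mbox{for }|w|_\infty\leq L/2\,,\label{eq-near}\\
\psi_r(w)&\leq(1+C\theta)\pi_r(w)+Cu&&\mbox{for all }w\,.\label{eq-far}
\end{align}
\end{prop}

Iterating this estimate gives a criterion for long range order that involves only two comparable scales.

\begin{prop}\label{prop-criterion}
Let $0<\gamma<1/4$ and $B<\infty$, and let $\theta>0$ be small enough in terms of $d,m,\gamma$. There are $\delta\in(0,m)$, $K<\infty$ and a power of two $M$, depending only on $d,m,\gamma,\theta,B$, such that the following holds whenever $T+\epsilon\leq B$. Given $r$, set
$$r_0=r\,,\qquad r_{j+1}=M^{j+1}r_j\,,\qquad\kappa_j=Kr^{-d/2}(r_1/r_{j+1})^{1+2\gamma}\,.$$
If $\mathcal S(r_0,r_1,\kappa_0,\delta)$ holds on $\T_n$, then so does $\mathcal S(r_j,r_{j+1},\kappa_j,\theta)$ for every $j$ with $r_{j+1}\leq n$.
\end{prop}

To see why \eqref{eq-near} should hold, suppose that a state of cost $e$ has walls in a fraction $q$ of the $r$-blocks.
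\begin{itemize}
\item For an extra cost $\Delta_r$, the positions of the walls can be made independent of the field. They can then be translated at will.
\item Superposing $1/q$ random translates produces walls in a positive fraction of the blocks, at cost at most $(e+\Delta_r)/q$. By \eqref{eq-pure}, this cost must exceed $\kappa$.
\item Hence the barrier per vertex decreases roughly like the inverse of the scale. Since $\Delta_r$ decreases like $r^{-d/2}$, the argument can be repeated when $d>2$.
\end{itemize}
Superposition means taking the pointwise maximum, and this raises two difficulties.
\begin{itemize}
\item The maximum of many states with large plus domains is plus almost everywhere, and has no walls. We therefore first take the minimum of the state with a flipped and shifted copy of itself. This leaves only a thin plus layer along each wall.
\item The maximum of many copies of the minus phase might leave the minus phase. Lemma~\ref{lem-join} shows that it could do so only by passing through intermediate magnetizations. The resulting bound on intermediate magnetizations is self-improving.
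\end{itemize}
Section~\ref{sec-states} develops the operations on states, and Section~\ref{sec-walls} proves Proposition~\ref{prop-walls}. Section~\ref{sec-main} deduces Proposition~\ref{prop-criterion}, the theorem and the corollary.

\section{Operations on states}\label{sec-states}

Translating the pair $(h,\sigma)$, or replacing it by $(-h,-\sigma)$, gives a new state with the same cost. We call these the \emph{translates} and the \emph{flip} of $\sigma$. By concavity of entropy, the cost of a mixture of states is at most their average cost. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum. Note that
\begin{equation}\label{eq-modular}
a_r^{\sigma\vee\tau}+a_r^{\sigma\wedge\tau}=a_r^\sigma+a_r^\tau\,.
\end{equation}

\begin{lemma}\label{lem-lattice}
Let $U=(U_y)_{y\in\T_n}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $h$. Every state can be realized as a function of $(h,U)$, in such a way that for any states $\sigma^1,\dots,\sigma^N$, both $\bigvee_i\sigma^i$ and $\bigwedge_i\sigma^i$ have cost at most $\sum_ie(\sigma^i)$.
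\end{lemma}
\begin{proof}
Order the vertices. Call $\tau$ \emph{adapted} if it comes with functions $p_y=p_y(h,U_{<y})\in[0,1]$ such that $\tau_y=1$ exactly when $U_y\leq p_y$. Let $\mathsf s(p)$ be the entropy of a Bernoulli$(p)$ variable, and put
$$e^*(\tau)=n^{-d}\,\E\Big[H(\tau)-F-T\sum_y\mathsf s(p_y)\Big]\,.$$
Conditioning reduces entropy, so $\Ent(\tau_y\mid h,\tau_{<y})\geq\E\mathsf s(p_y)$. By the chain rule, $e^*(\tau)\geq e(\tau)\geq0$. We realize a state $\sigma$ sequentially with $p_y=\P(\sigma_y=1\mid h,\sigma_{<y})$, and then $e^*(\sigma)=e(\sigma)$.

If $\tau,\tau'$ are adapted, so are $\tau\vee\tau'$ and $\tau\wedge\tau'$, with functions $p_y\vee p'_y$ and $p_y\wedge p'_y$. This leaves the sum of the entropy terms unchanged. Since $H(\tau\vee\tau')+H(\tau\wedge\tau')\leq H(\tau)+H(\tau')$, we get
$$e^*(\tau\vee\tau')+e^*(\tau\wedge\tau')\leq e^*(\tau)+e^*(\tau')\,.$$
Both terms on the left are nonnegative, and the lemma follows by induction on $N$.
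\end{proof}

From now on, states are always coupled as in Lemma~\ref{lem-lattice}. The next lemma makes a coarse description of a state independent of the field.

\begin{lemma}\label{lem-decouple}
Let $\Pi$ be a function on $\{-1,1\}^{\T_n}$ with at most $k^{(n/r)^d}$ values. For each value $\xi$, let $\sigma^\xi$ be the Gibbs measure of $H$ on the set $\{\Pi=\xi\}$. Then for every state $\sigma$,
$$\sum_\xi\P(\Pi(\sigma)=\xi)\,e(\sigma^\xi)\leq e(\sigma)+2\epsilon\sqrt{2r^{-d}\log k}+Tr^{-d}\log k\,.$$
\end{lemma}
\begin{proof}
Let $Q=k^{(n/r)^d}$, let $F^\xi$ be the free energy restricted to $\{\Pi=\xi\}$, and let $G_\xi=F^\xi-F$. Then $\E G_\xi=n^de(\sigma^\xi)$. We have $\Ent(\sigma\mid h)\leq\Ent(\sigma\mid h,\Pi(\sigma))+\log Q$. The variational principle, applied conditionally on $h$ and $\Pi(\sigma)$, therefore gives
$$n^de(\sigma)\geq\E G_{\Pi(\sigma)}-T\log Q\,.$$
Each $G_\xi$ is a $2\epsilon n^{d/2}$-Lipschitz function of $h$. By Gaussian concentration and the maximal inequality for sub-Gaussian variables (see \cite{BLM13}),
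$$\E\max_\xi(\E G_\xi-G_\xi)\leq2\epsilon n^{d/2}\sqrt{2\log Q}\,.$$
Combining the two displays proves the lemma.
\end{proof}

Finally, we show that the first half of condition $\mathcal S$ comes for free when $m$ is the true magnetization.

\begin{lemma}\label{lem-upper}
Let $m=m(T,\epsilon)\geq0$ and $\delta>0$. There are $r_*$ and $\kappa_*>0$ such that, for $r_*\leq r<n$, every state on $\T_n$ with cost at most $\kappa_*$ satisfies $\E(|a_r(x)|-m)_+\leq\delta$.
\end{lemma}
\begin{proof}
Let $f_r(b)$ be the free energy per vertex of an $r$-block with free boundary condition and an additional uniform field $b$. By the usual subdivision argument, $f_r(b)$ converges in $L^1$ to a deterministic even function $f(b)$. Monotonicity in the boundary condition and in the field gives, for $b>0$ and every $N$,
$$f(0)-f(b)\leq b\,\E\langle\sigma_o\rangle^{+,b}_{\Lambda_N}\,.$$
Choosing $N$ large and then $b$ small, we obtain $f(0)-f(b)\leq b(m+\delta/4)$.

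Apply the variational principle to $H-b\sum_y(|a_r(y)|-m)_+$, and delete the $dn^d/r$ edges between different $r$-blocks. Within a block, this Hamiltonian is the minimum of three Hamiltonians: the original one, and those with extra field $\pm b$ and additive constant $bmr^d$. Hence
$$b\,\E(|a_r(x)|-m)_+\leq e(\sigma)+\frac{2d}r+\frac{T\log3}{r^d}+\sum_\pm\E\big(f_r(0)-f_r(\pm b)-bm\big)_+\,.$$
For large $r$ the right side is at most $e(\sigma)+3b\delta/4$. Take $\kappa_*=b\delta/4$.
\end{proof}

\section{Proof of Proposition~\ref{prop-walls}}\label{sec-walls}

Assume $\mathcal S(r,L,\kappa,\theta)$ with $\theta$ small, and write $a=a_r$ and $t=m/100$. We call a block, or any of its vertices,
$$\mbox{\emph{marked} if }a\geq-m+t\,,\qquad\mbox{\emph{high} if }a\geq m/2\,,\qquad\mbox{\emph{medium} if marked but not high}.$$
Let $\mu(\sigma)$ be the probability that $x$ is marked in $\sigma$, and let $\iota(\sigma)$ be the probability that it is medium.

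The \emph{profile} of a configuration is the function $\hat a=t\lfloor a/t\rfloor$. It determines which blocks are marked, which are high, and which have $a\geq m+t$. A state is \emph{rigid} if its profile is deterministic. The profile takes at most $2/t+2$ values per block, and we fix $C_0$ so that the corresponding error in Lemma~\ref{lem-decouple} is at most $\Delta_r$. That lemma then says:
\begin{equation}\label{eq-rigid}
\parbox{0.82\textwidth}{every state $\sigma$ can be replaced by a randomly chosen rigid state, whose profile has the same law as that of $\sigma$, and for which the mean of $u$ is at most $2u(\sigma)$.}
\end{equation}
By Lemma~\ref{lem-lattice}, $u$ is subadditive under maxima and minima. A \emph{random translate} is a translate by a uniform element of $r\Z^d/n\Z^d$, chosen independently of everything else.

\begin{lemma}\label{lem-overshoot}
Every state satisfies $\P(a(x)\geq m+t)\leq4u$ and $\P(a(x)\leq-m-t)\leq4u$.
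\end{lemma}
\begin{proof}
By flipping and by \eqref{eq-rigid}, it is enough to show that $q=\P(a(x)\geq m+t)\leq2u$ for a rigid state. We may assume that $u\leq1$. The maximum of $N=\lfloor1/u\rfloor$ independent random translates has cost at most $\kappa$. It has $a(x)\geq m+t$ with probability at least $1-(1-q)^N$. By condition $\mathcal S$, this probability is at most $\theta/t\leq1/2$. Hence $q\leq1/N\leq2u$.
\end{proof}

Let $A\geq1$ be the least constant such that
\begin{equation}\label{eq-def-A}
\iota(\sigma)\leq\mu(\sigma)/100+Au(\sigma)\quad\mbox{for all states }\sigma\,.
\end{equation}
It is finite because $u\geq\Delta_r/\kappa>0$. We will find that $A\leq5$, but the next two lemmas are proved without this information.

\begin{lemma}\label{lem-join}
For any states $\sigma^1,\dots,\sigma^N$ we have $\mu(\bigvee_i\sigma^i)\leq9Y$, where $Y=\sum_i(\mu(\sigma^i)+Au(\sigma^i))$.
\end{lemma}
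\begin{proof}
Let $S_0=\{1,\dots,N\}$, and obtain $S_{j+1}$ from $S_j$ by keeping each element with probability $1/2$, independently of everything else. Let $\tau_j=\bigvee_{i\in S_j}\sigma^i$, with $\tau_j\equiv-1$ if $S_j=\emptyset$. Write $\mu_j=\mu(\tau_j)$ and $\iota_j=\iota(\tau_j)$. Applying \eqref{eq-def-A} for each nonempty value of $S_j$ and averaging, we get
\begin{equation}\label{eq-iota-j}
\iota_j\leq\mu_j/100+2^{-j}Y\,.
\end{equation}

Fix $j$, and when $S_j\neq\emptyset$ let $\omega=\bigwedge_{i\in S_j}\sigma^i$. Let $\mathcal E$ be the event that $x$ is high in $\tau_j$, that $x$ is unmarked in every $\sigma^i$ with $i\in S_j$, and that $a^\omega(x)>-m-t$. By a union bound and Lemma~\ref{lem-overshoot},
\begin{equation}\label{eq-high-j}
\mu_j-\iota_j\leq\P(\mathcal E)+4\cdot2^{-j}Y\,.
\end{equation}
We claim that
\begin{equation}\label{eq-claim}
\P(\mathcal E)\leq2\sum_{k>j}\iota_k\,.
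\end{equation}

To prove this, condition on $(h,U,x,S_j)$ and suppose that $\mathcal E$ occurs. Then $|a^\omega(x)+m|<t$. For $S\subset S_j$, let $f(S)$ be twice the density of $\bigcup_{i\in S}\{y:\sigma^i_y>\omega_y\}$ in the $r$-block of $x$. Whenever $k\geq j$ and $S_k\neq\emptyset$, we have $a^{\tau_k}(x)=a^\omega(x)+f(S_k)$. The function $f$ is subadditive, with $f(\{i\})\leq2t$ and $f(S_j)>m$.

Let $\phi_k$ be the conditional mean of $f(S_k)$. Then $\phi_j>m$ and $\phi_k\to0$. Since $S_{k+1}$ and $S_k\setminus S_{k+1}$ have the same law, we also have $\phi_k\leq2\phi_{k+1}$. So there is $k>j$ with $m/2<\phi_k\leq m$. The differences $f(S)-f(S\setminus\{i\})$ lie in $[0,2t]$. Their sum is at most $f(S)$, because it counts the vertices covered exactly once. The Efron--Stein inequality now bounds the conditional variance:
$$\var f(S_k)\leq\E\sum_i\big(f(S_k)-f(S_k\setminus\{i\})\big)^2\leq2t\phi_k\leq m^2/50\,.$$
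By Chebyshev's inequality, $m/4\leq f(S_k)\leq5m/4$ with conditional probability at least $1/2$. In that case $x$ is medium in $\tau_k$. This proves \eqref{eq-claim}.

Combining \eqref{eq-iota-j}, \eqref{eq-high-j} and \eqref{eq-claim} gives $\mu_j\leq8\cdot2^{-j}Y+\frac1{50}\sum_{k\geq j}\mu_k$. The number $Z=\sup_j2^j\mu_j$ is finite, as $\mu_j\leq\P(S_j\neq\emptyset)\leq2^{-j}N$. It satisfies $Z\leq8Y+Z/25$, and so $\mu_0\leq Z\leq9Y$.
\end{proof}

\begin{lemma}\label{lem-amplify}
Let $\sigma$ be rigid, and let $v\in r\Z^d$ with $|v|_\infty\leq L/2$. Let $q$ be the probability that $x$ is marked and $x+v$ is not high. Then
$$q\leq C\theta\big(\mu(\sigma)+Au(\sigma)\big)+2u(\sigma)\,.$$
\end{lemma}
\begin{proof}
We first show that every state $\tau$ with cost at most $\kappa$ satisfies
\begin{equation}\label{eq-pair}
\P\big(a^\tau(x)\geq-m+t,\ a^\tau(x+v)\leq m-t\big)\leq6\cdot2^d\theta/t\,.
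\end{equation}
Replace $\tau$ by a random translate. This preserves the probability of the event and makes the event independent of $x$. With probability at least $2^{-d}$, the vertices $x$ and $x+v$ lie in the same $L$-block. If this happens together with the event, then $|a^\tau-ms|\geq t$ at one of the two vertices. So \eqref{eq-pair} follows from \eqref{eq-pure}.

Write $u=u(\sigma)$ and $\rho=\mu(\sigma)+Au$. We may assume that $u\leq1/2$. Let $N=\lceil1/(40\rho)\rceil$, and let $\sigma^1,\dots,\sigma^N$ be independent random translates of $\sigma$, all realized from the same $(h,U)$. Put
$$\tau=\bigvee_i\sigma^i\,,\qquad\omega=\bigwedge_i\sigma^i\,,\qquad\tau^i=\bigvee_{l\neq i}\sigma^l\,,$$
with $\tau^1\equiv-1$ if $N=1$. Since $Nu\leq1$, both $\tau$ and $\omega$ have cost at most $\kappa$.

Let $\mathcal E_i$ be the event that both of the following hold: in $\sigma^i$, the vertex $x$ is marked and $x+v$ is not high; in $\tau^i$, neither $x$ nor $x+v$ is marked. These events are disjoint. By rigidity, the first condition depends only on $x$ and the $i$-th translation vector. It therefore has probability $q$, even conditionally on $x$, $h$, $U$ and the other translation vectors. By Lemma~\ref{lem-join}, the second condition fails with probability at most $18(N-1)\rho\leq1/2$. Hence $\P(\bigcup_i\mathcal E_i)\geq Nq/2$.

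On $\mathcal E_i$ we have $a^\tau(x)\geq-m+t$. Suppose also that $a^\omega(x+v)\geq-m-t$. For $N\geq2$, identity \eqref{eq-modular} and the inequality $\sigma^i\wedge\tau^i\geq\omega$ give
$$a^\tau(x+v)\leq m/2+(-m+t)+(m+t)\leq m-t\,.$$
For $N=1$ this bound is immediate. By condition $\mathcal S$, the assumption on $\omega$ fails with probability at most $\theta/t$. Comparing with \eqref{eq-pair}, we get $Nq\leq C\theta$, and hence $q\leq C\theta\rho$.
\end{proof}

We can now bound $A$. Lemma~\ref{lem-amplify} with $v=0$, together with \eqref{eq-rigid}, shows that every state satisfies $\iota\leq C\theta(\mu+2Au)+4u$. Choose $\theta_0$ so small that $C\theta\leq1/100$ here. The minimality of $A$ gives $A\leq A/50+4$, so $A\leq5$. In particular,
\begin{equation}\label{eq-medium}
\iota(\sigma)\leq C\theta\mu(\sigma)+5u(\sigma)\quad\mbox{for all states }\sigma\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-walls}]
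Fix $v\in r\Z^d$, and suppose first that $\sigma$ is rigid with profile $\hat a$. By flipping and translating $\sigma$, we obtain a state $\bar\sigma$ with the same cost such that
$$-\hat a(y+v)-t<a^{\bar\sigma}(y)\leq-\hat a(y+v)\quad\mbox{for all }y\,.$$
Let $\tau=\sigma\wedge\bar\sigma$. Then $u(\tau)$ and $u(\sigma\vee\bar\sigma)$ are both at most $2u$.

If $\hat a(x)-\hat a(x+v)\geq4t$, then $a^\sigma(x)+a^{\bar\sigma}(x)>3t$. By \eqref{eq-modular}, $x$ is then marked in $\tau$ unless $a^{\sigma\vee\bar\sigma}(x)\geq m+t$. So Lemma~\ref{lem-overshoot} yields
\begin{equation}\label{eq-step1}
\P\big(\hat a(x)-\hat a(x+v)\geq4t\big)\leq\mu(\tau)+8u\,.
\end{equation}
By \eqref{eq-medium},
\begin{equation}\label{eq-step2}
(1-C\theta)\mu(\tau)\leq\P(x\mbox{ is high in }\tau)+10u\,.
\end{equation}

If $y$ is high in $\tau$, then $\hat a(y)\geq m/2$ and $\hat a(y+v)\leq-m/2$. This has two consequences. First, \eqref{eq-step1} and \eqref{eq-step2} give
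\begin{equation}\label{eq-profile-far}
\P\big(\hat a(x)-\hat a(x+v)\geq4t\big)\leq(1+C\theta)\,\P\big(\hat a(x)-\hat a(x+v)\geq m\big)+Cu\,.
\end{equation}
Second, $y$ and $y+v$ are never both high in $\tau$. When $|v|_\infty\leq L/2$, Lemma~\ref{lem-amplify} and \eqref{eq-rigid}, applied to $\tau$, therefore show that $\P(x\mbox{ is high in }\tau)\leq C\theta\mu(\tau)+Cu$. For small $\theta_0$, \eqref{eq-step2} then gives $\mu(\tau)\leq Cu$, and \eqref{eq-step1} gives
\begin{equation}\label{eq-profile-near}
\P\big(\hat a(x)-\hat a(x+v)\geq4t\big)\leq Cu\quad\mbox{for }|v|_\infty\leq L/2\,.
\end{equation}

By \eqref{eq-rigid}, the bounds \eqref{eq-profile-far} and \eqref{eq-profile-near} extend to all states. A difference of at least $m/20=5t$ in $a$ forces a difference of at least $4t$ in $\hat a$. A difference of at least $m$ in $\hat a$ forces a difference of at least $m/2$ in $a$. Adding the bounds for $v$ and $-v$, we obtain \eqref{eq-near} and \eqref{eq-far} for $w=v$.

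For general $w$, condition on the position of $x$ within its $r$-block. The block of $x$ remains uniform, and the block of $x+w$ is its translate by a fixed $v\in r\Z^d$. Since $r$ divides $L/2$, we have $|v|_\infty\leq L/2$ whenever $|w|_\infty\leq L/2$. Averaging over the position finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\begin{proof}[Proof of Proposition~\ref{prop-criterion}]
Take $\theta\leq\min(\theta_0,1)$ so small that the factor $1+C\theta$ in \eqref{eq-far} is at most $2^\gamma$. Set $\delta=\theta/(1+2^{d+1}+8/m)$. The number $M$ is chosen in \eqref{eq-base} below, independently of $K$. Put
$$k_j=\kappa_j/\kappa_{j+1}=M^{(j+2)(1+2\gamma)}\,.$$
Since $r_j=rM^{j(j+1)/2}$,
$$\frac{\Delta_{r_j}}{\kappa_{j+1}}\leq\frac{C_0(1+B)}K\,M^{(1+2\gamma)(j+2)(j+3)/2\,-\,(d/2)j(j+1)/2}\,.$$
As $1+2\gamma<d/2$, we can choose $K$ so that $\Delta_{r_j}\leq\kappa_{j+1}$ for all $j$. This is where we use $d\geq3$.

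Suppose that $\mathcal S(r_i,r_{i+1},\kappa_i,\theta)$ holds for all $i\leq j$, and that $r_{j+2}\leq n$. Let $\sigma$ have cost at most $\kappa_{j+1}$. By Jensen's inequality and the initial hypothesis, $\E(|a_{r_{j+1}}(x)|-m)_+\leq\delta$. It remains to show that $\E|a_{r_{j+2}}(x)|\geq m-\theta$.

Write $\psi_i=\psi_{r_i}$, $\pi_i=\pi_{r_i}$ and $\Psi_i(\ell)=\max_{|w|_\infty\leq\ell}\psi_i(w)$. If $y$ is uniform in the $R$-block of $x$, then summing over the possible values of $y-x$ gives
\begin{equation}\label{eq-same-block}
\P\big(|a_{r_i}(x)-a_{r_i}(y)|\geq m/20\big)\leq2^d\Psi_i(R)\,.
\end{equation}
For each $i\leq j$, Proposition~\ref{prop-walls} applies at scale $r_i$ with $u\leq2/k_i$.

\smallskip
\noindent{\bf Step 1: longer distances.}
By \eqref{eq-near}, $\Psi_i(r_{i+1}/2)\leq C/k_i$. The triangle inequality gives $\pi_i(w+w')\leq\psi_i(w)+\psi_i(w')$, so \eqref{eq-far} implies $\Psi_i(2\ell)\leq2^{1+\gamma}\Psi_i(\ell)+C/k_i$. Iterating, we obtain
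\begin{equation}\label{eq-long}
\Psi_i(r_{i+1})\leq C/k_i\,,\qquad\Psi_i(r_{i+2})\leq CM^{(i+2)(1+\gamma)}/k_i=CM^{-\gamma(i+2)}\,.
\end{equation}

\noindent{\bf Step 2: back to the initial scale.}
Suppose that $|a_{r_i}(x)-a_{r_{i+1}}(x)|\geq m/5$. Then $|a_{r_i}(x)-a_{r_i}(y)|\geq m/20$ for at least a fraction $m/20$ of the vertices $y$ in the $r_{i+1}$-block of $x$. By \eqref{eq-same-block} and \eqref{eq-long}, this has probability at most $C/k_i$. Using this bound at $x$ and at $x+w$, we get $\pi_i(w)\leq\psi_{i+1}(w)+C/k_i$. Then \eqref{eq-far} gives $\psi_i(w)\leq2\psi_{i+1}(w)+C/k_i$. We apply this for $i=0,\dots,j-1$ and use \eqref{eq-long} for $i=j$. The result is
\begin{equation}\label{eq-base}
\Psi_0(r_{j+2})\leq C\sum_{i\geq0}2^iM^{-\gamma(i+2)}\leq\delta\,,
\end{equation}
provided that $M$ is large enough.

\smallskip
\noindent{\bf Step 3: the magnetization.}
Let $y$ be uniform in the $r_{j+2}$-block of $x$. Then
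$$\E|a_{r_{j+2}}(x)|\geq\E\big[\sgn(a_r(x))\,a_r(y)\big]\,.$$
The quantity in brackets equals $|a_r(y)|$ unless $|a_r(x)-a_r(y)|\geq m/20$ or $|a_r(x)|<m/20$. The first exception has probability at most $2^d\delta$, by \eqref{eq-same-block} and \eqref{eq-base}. The second has probability at most $4\delta/m$, by \eqref{eq-pure} for the initial hypothesis. Also $\E|a_r(y)|\geq\E|a_{r_1}(y)|\geq m-\delta$. Altogether,
$$\E|a_{r_{j+2}}(x)|\geq m-\delta-2^{d+1}\delta-8\delta/m=m-\theta\,,$$
which closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The two alternatives exclude each other because $d-1>d/2$. Suppose that (b) fails. Each $W_\delta(L)$ is finite, so $\limsup_LW_\delta(L)/L^{d/2}=\infty$ for every $\delta\in(0,m)$.

Fix $\gamma\in(0,1/4)$ and a sufficiently small $\theta<m/2$. Take $\delta,K,M$ from Proposition~\ref{prop-criterion}, with $m=m(T,\epsilon)$ and $B=T+\epsilon+1$. Take $r_*,\kappa_*$ from Lemma~\ref{lem-upper} for this $\delta$. We can find $r\geq r_*$ such that $\kappa_0=Kr^{-d/2}$ satisfies
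$$2\kappa_0\leq\min(1,\kappa_*)\quad\mbox{and}\quad2\kappa_0<(Mr)^{-d}W_\delta(Mr)\,.$$
Then $\mathcal S(r,Mr,2\kappa_0,\delta)$ holds on all large tori.

Changing the parameters to $(T',\epsilon')$ changes the cost of any state by at most $2|T-T'|+2|\epsilon-\epsilon'|$. Suppose that this number is at most $\kappa_0$. Then $\mathcal S(r,Mr,\kappa_0,\delta)$ holds at $(T',\epsilon')$, with the same number $m$. By Proposition~\ref{prop-criterion}, for each $j$ and all large $n$,
\begin{equation}\label{eq-conclusion}
\E|a_{r_{j+1}}(x)|\geq m-\theta\quad\mbox{for every state whose cost at }(T',\epsilon')\mbox{ is at most }\kappa_j\,.
\end{equation}
Apply this to the Gibbs measure at $(T',\epsilon')$, and let $j\to\infty$. Lemma~\ref{lem-upper} at $(T',\epsilon')$ shows that $m(T',\epsilon')\geq m-\theta$. Since $\theta$ can be arbitrarily small, the magnetization is lower semicontinuous at $(T,\epsilon)$, and hence continuous there.

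We turn to the barrier. Given $L$, let $j$ be minimal with $L\leq r_{j+1}$, so that $r_{j+1}=L^{1+o(1)}$. By Jensen's inequality, $\E|a_L(x)|\geq\E|a_{r_{j+1}}(x)|$. Thus \eqref{eq-conclusion} at $(T,\epsilon)$ gives
$$W_{2\theta}(L)\geq\kappa_jL^d=L^{d-1-2\gamma+o(1)}\,.$$
The barrier is nondecreasing in its index, and $\gamma,\theta$ can be arbitrarily small. This proves the lower bound in (a).

For the upper bound, fix $\delta\in(0,m)$ and a power of two $k$ with $k^{-d/2}\leq m-\delta$. Sample the $(L/k)$-blocks independently from their Gibbs measures with free boundary condition. This state has cost at most $2dk/L$. Its block averages are independent, centered and bounded by $1$, so $\E|a_L(x)|\leq k^{-d/2}$. Hence $W_\delta(L)\leq2dkL^{d-1}$ for $L\geq k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-jump}]
A nonnegative upper semicontinuous function is continuous at its zeros. So $m>0$, and alternative (b) of Theorem~\ref{thm-main} holds. In this proof, constants may also depend on $T$ and $\epsilon$.

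(i) Suppose that there is no third phase, and that $\chi(\ell)\leq\ell^{d/2-\gamma}$ for some $\gamma\in(0,1)$ and all large $\ell$. Consider first a state for which $a_\ell$ is deterministic, and let $D=a_\ell-a_{2\ell}$. For $\lambda>0$, the variational principle for the field $g=\lambda D$ gives
$$\lambda\sum_yD(y)^2-n^de(\sigma)\leq\E[F-F_g]\leq\ell^{d/2-\gamma}\lambda^2\sum_yD(y)^2\,.$$
Optimizing over $\lambda$ yields $\E D(x)^2\leq4\ell^{d/2-\gamma}e(\sigma)$. Now use Lemma~\ref{lem-decouple} with $\Pi=a_\ell$ and $k=\ell^d+1$. It follows that every state satisfies
$$\E a_\ell(x)^2-\E a_{2\ell}(x)^2\leq4\ell^{d/2-\gamma}\big(e(\sigma)+C\ell^{-d/2}\sqrt{\log\ell}\big)\,.$$
Fix a small $\delta>0$ and any $K$. For states with cost at most $KL^{-d/2}$, the sum of the right side over $r\leq\ell<L$ is at most $Cr^{-\gamma/2}+CKL^{-\gamma}$. This is at most $\delta$ if we choose $r$ large and then $L$ large. Since $W_\delta(r)>0$, these states also have $\E|a_r(x)|\geq m-\delta$ once $L$ and $n$ are large. Hence $\E a_L(x)^2\geq m^2-3\delta$.

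We have $a_L^2\leq m|a_L|+(|a_L|-m)_+$, so Lemma~\ref{lem-upper} gives $\E|a_L(x)|\geq m-4\delta/m$. Thus $W_{5\delta/m}(L)\geq KL^{d/2}$ for all large $L$. As $\delta$ and $K$ are arbitrary, this contradicts (b).

(ii) In view of (b), it suffices to show that $\Sigma(L)/L^{d/2}\to\infty$. We use the integral representation from \cite{AP19,AHP20}. Let $G^\pm(b)$ be the free energy of $\Lambda_{2L}$ with $\pm$ boundary condition and an additional field $b$ on $\Lambda_L$. The derivative of $G^--G^+$ is
$$X(b)=\sum_{y\in\Lambda_L}\big(\langle\sigma_y\rangle^{+,b}_{\Lambda_{2L}}-\langle\sigma_y\rangle^{-,b}_{\Lambda_{2L}}\big)\geq0\,.$$
Letting $b\to\pm\infty$ freezes the spins of $\Lambda_L$, and therefore $\Sigma(L)=\int_{\mathbb R}\E X(b)\,db$.

By monotonicity, $X(0)$ is at least the corresponding sum for the infinite-volume plus and minus measures. The ergodic theorem then shows that $\P(X(0)<m|\Lambda_L|)\to0$. By a Gaussian change of measure and the Cauchy--Schwarz inequality,
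$$\P\big(X(b)<m|\Lambda_L|\big)\leq e^{b^2|\Lambda_L|/(2\epsilon^2)}\,\P\big(X(0)<m|\Lambda_L|\big)^{1/2}\,.$$
For any fixed $K$, the right side tends to zero uniformly over $|b|\leq KL^{-d/2}$. Hence $\Sigma(L)\geq KmL^{d/2}$ for all large $L$, as required.
\end{proof}

\end{document}
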